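\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\tikzset{
  vx/.style={circle,draw,fill=white,minimum size=15pt,inner sep=0pt,
    font=\scriptsize},
  port/.style={vx,double},
  seed/.style={draw,rounded corners,minimum size=17pt,font=\small}
}

\title[A short proof of two domination--packing bounds]
{A short proof of the lower bounds on domination--packing ratios\\
in connected subcubic and cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

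\begin{document}

\begin{abstract}
Write \(\gamma(G)\) for the domination number of a graph \(G\) and
\(\rho(G)\) for its packing number. Huh and Kim showed that the limsup
of \(\gamma(G)/\rho(G)\) as \(\rho(G)\to\infty\) is at least \(13/6\)
for connected subcubic graphs and at least \(17/8\) for connected cubic
graphs. We give a short proof of both bounds and of the exact formulas
for the two families that witness them. These graphs split into copies
of four fixed graphs, over which both parameters add, and each of the
four is evaluated by a direct count. No boundary states or recurrences
are needed, and the binary tree underlying the construction may be
replaced by any connected graph whose degrees are \(1\) and \(3\).
\end{abstract}

\maketitle

\section{Introduction}

All graphs below are finite and simple. We call a graph \emph{subcubic}
when its degrees are at most \(3\), and \emph{cubic} when they all
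equal \(3\). The closed neighborhood of a vertex \(v\) is \(N[v]\), and
\(N[U]=\bigcup_{v\in U}N[v]\) for a vertex set \(U\). A set \(D\)
\emph{dominates} \(U\) if \(U\subseteq N[D]\), and the \emph{domination
number} \(\gamma(G)\) is the least size of a set dominating \(V(G)\).
A \emph{packing} is a set of vertices with pairwise disjoint closed
neighborhoods, and the \emph{packing number} \(\rho(G)\) is the largest
size of a packing.

One always has \(\rho(G)\leq\gamma(G)\). In general \(\gamma(G)\) is
not bounded by a function of \(\rho(G)\) \cite{BHV}, but the ratio is
bounded on many graph classes; see \cite{BCGY} for an overview. For
subcubic graphs, Henning, L\"owenstein, and Rautenbach \cite{HLR}
obtained \(\gamma(G)\leq2\rho(G)\) in the claw-free case and expected
nearly the same in general.

\begin{conjecture}[Henning--L\"owenstein--Rautenbach \cite{HLR}]
\label{conj:HLR}
Every connected subcubic graph \(G\) satisfies
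\(\gamma(G)\leq2\rho(G)+1\), and only three graphs, among them the
Petersen graph, attain equality.
\end{conjecture}

Bonamy, Csik\'os, Gujgiczer, and Yuditsky \cite{BCGY} found infinitely
many graphs attaining equality, and Huh and Kim \cite{HK} then refuted
the inequality itself. Denote the limsup of \(\gamma(G)/\rho(G)\) as
\(\rho(G)\to\infty\) by \(c_{\mathrm{sub}}\) when \(G\) ranges over
connected subcubic graphs, and by \(c_{\mathrm{cub}}\) when it ranges
over connected cubic graphs. The main result of \cite{HK} is
\begin{equation}\label{eq:main}
 c_{\mathrm{sub}}\geq\frac{13}{6},
 \qquad
 c_{\mathrm{cub}}\geq\frac{17}{8}.
\end{equation}
It comes from the exact parameters of a subcubic family
\(\widehat B_t^\star\) and a cubic family \(\widehat B_t^\bullet\), in
both of which \(\gamma-2\rho=2^{t+1}\)
\cite[Theorems~3.5 and~4.6]{HK}. The proof there assigns to a rooted
graph three domination values and four packing values, follows these
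seven numbers through each operation of the construction, and solves
the resulting recurrences.

We reprove \eqref{eq:main} and the exact formulas without this
calculus, using two observations. First, the graphs can be cut into
bounded pieces so that the edges between pieces affect neither
parameter. Second, the two larger pieces are built from copies of one
\(8\)-cycle with chords. A single count shows that each copy needs
three dominating vertices, and once the root of each pendant copy is
grouped with its outside neighbor, the upper bound on \(\rho\) is
immediate.

The graphs are those of Huh and Kim, and their connector \(A\) goes
back to \cite{BCGY}. Our local arguments in Lemmas~\ref{lem:seed}(c)
and~\ref{lem:connector} adapt steps from
\cite[Lemmas~2.1, 3.1, and~4.4]{HK}. The domination half of
Lemma~\ref{lem:add} is a standard device, used in the counterexamples
to Reed's domination conjecture \cite{KS,Kelmans}; see
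\cite[2.1]{Kelmans}. Our upper bounds on \(\rho\) are the usual clique
cover bound, applied to the square of the graph. No result from these
papers is assumed.

Section~\ref{sec:tiles} proves the additivity lemma and treats the
small graphs shared by the two constructions.
Sections~\ref{sec:star} and~\ref{sec:bullet} evaluate
\(\widehat B_t^\star\) and \(\widehat B_t^\bullet\), and
Section~\ref{sec:remarks} discusses other choices of the underlying
graph.

\section{Tiles, seeds, and connectors}
\label{sec:tiles}

\subsection{The additivity lemma}

Call a vertex set \emph{close} if any two of its vertices are at
distance at most \(2\). For example, every \(N[v]\) is close. A packing
has at most one vertex in a close set, so a graph covered by \(p\)
close sets has packing number at most \(p\).

\begin{definition}
A \emph{tile} is a connected graph \(H\) with some vertices designated
as \emph{ports}, such that
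\begin{enumerate}
\item[(i)] dominating the nonport vertices already requires
\(\gamma(H)\) vertices, and
\item[(ii)] some maximum packing of \(H\) contains no port.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:add}
If \(G\) is obtained from disjoint tiles \(H_1,\dots,H_n\) by adding
edges between ports, then
\[
 \gamma(G)=\sum_{i=1}^n\gamma(H_i),
 \qquad
 \rho(G)=\sum_{i=1}^n\rho(H_i).
\]
\end{lemma}

\begin{proof}
Adding edges cannot increase \(\gamma\) or \(\rho\), so both sums are
upper bounds. A nonport vertex has the same closed neighborhood in
\(G\) as in its tile. Hence a dominating set of \(G\) has at least
\(\gamma(H_i)\) vertices in each \(H_i\) by~(i), and the packings given
by~(ii) together form a packing of \(G\).
\end{proof}

A \emph{skeleton} is a connected graph \(T\) in which every vertex has
degree \(1\) or \(3\). Let \(L\) be a tile with one port and \(C\) a
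tile with three. Replace each leaf of \(T\) by a copy of \(L\) and each
other vertex by a copy of \(C\). For each edge of \(T\), join a port of
one of the two corresponding copies to a port of the other, using every
port exactly once. We write \(T[L,C]\) for any graph obtained in this
way. It is connected, and Lemma~\ref{lem:add} gives its parameters.

For \(t\geq0\), let \(T_t\) consist of two complete binary trees of
height \(t\) and an edge between their roots. This skeleton has
\(2^{t+1}\) leaves and \(2^{t+1}-2\) vertices of degree \(3\).

\subsection{\texorpdfstring{The seed graphs \(S\) and \(B\)}
{The seed graphs S and B}}

Take the cycle on \(O=\{0,1,\dots,7\}\) in its natural order, with
labels read modulo \(8\). Form \(S\) by adding the chords \(15\) and
\(37\) and a \emph{root} \(b\) adjacent to \(0\) and \(4\). Form \(B\)
from \(S\) by adding the chord \(26\); see Figure~\ref{fig:small}.

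\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,7}
  \node[vx] (n\i) at ({180-45*\i}:1.15) {\(\i\)};
\node[vx] (b) at (0,1.95) {\(b\)};
\draw (n0)--(n1)--(n2)--(n3)--(n4)--(n5)--(n6)--(n7)--(n0)
  (n1)--(n5) (n3)--(n7);
\draw (n0) to[out=120,in=180] (b);
\draw (b) to[out=0,in=60] (n4);
\draw[dashed] (n2)--(n6);
\node at (0,-1.9) {\(S\) and \(B\)};
\begin{scope}[xshift=4.3cm,yshift=.2cm]
\node[vx] (c) at (0,1) {\(c\)};
\foreach \i in {1,2,3}{
  \node[port] (s\i) at (\i-2,0) {\(s_\i\)};
  \draw (c)--(s\i);}
\node[vx] (q1) at (-1,-1) {\(q_1\)};
\node[vx] (q2) at (.5,-1) {\(q_2\)};
\draw (s1)--(q1)--(q2)--(s2) (q2)--(s3);
\node at (0,-2.1) {\(A\)};
\end{scope}
\begin{scope}[xshift=8.3cm,yshift=.2cm]
\node[vx] (c) at (0,1) {\(c\)};
\foreach \i in {1,2,3}{
  \node[port] (s\i) at (\i-2,0) {\(s_\i\)};
  \node[vx] (q\i) at (\i-2,-1) {\(q_\i\)};
  \draw (c)--(s\i)--(q\i);}
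\draw (q1)--(q2)--(q3);
\draw (q1) to[bend right=45] (q3);
\node at (0,-2.1) {\(R\)};
\end{scope}
\end{tikzpicture}
\caption{The seeds and the connectors. The dashed chord belongs to
\(B\) only, and ports are doubly circled.}
\label{fig:small}
\end{figure}

\begin{lemma}\label{lem:seed}
\leavevmode
\begin{enumerate}
\item[(a)] Two vertices of \(S\) are at distance at most \(2\) unless
both lie in \(\{b,2,6\}\). In particular, \(V(S)\setminus\{2,6\}\) is
close in \(S\), and \(O\) is close in \(B\).
\item[(b)] The set \(\{b,2,6\}\) dominates \(S\), and hence \(B\).
\item[(c)] Let \(S\) be a subgraph of a subcubic graph in which \(2\)
is adjacent to \(6\) or to a vertex outside \(O\). Then every set
dominating \(O\) has at least three vertices in \(N[O]\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The root is adjacent to \(0\) and \(4\), so it is within distance
\(2\) of every odd vertex. If two vertices are three steps apart on the
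cycle, then one of them, say \(i\), is odd, and \(i+4\) is a common
neighbor. Among the opposite pairs, \(15\) and \(37\) are edges and
\(0,4\) share the neighbor \(b\). Only the pair \(2,6\) remains.

(b) The neighbors of \(b\), \(2\), and \(6\) in \(S\) are \(0,4\);
\(1,3\); and \(5,7\), respectively.

(c) Otherwise \(O\subseteq N[x]\cup N[y]\) for some \(x,y\). Each of
these neighborhoods has at most four vertices, so they partition \(O\).
Thus \(x,y\) are vertices of \(O\) at distance at least \(3\), and
\(\{x,y\}=\{2,6\}\) by~(a). But then \(N[2]\subseteq O\setminus\{6\}\),
contrary to the hypothesis.
\end{proof}

To \emph{attach} \(B\) at a vertex \(h\) is to add a new copy of \(B\)
and join its root to \(h\). In such a copy,
\begin{equation}\label{eq:attached}
 N[O]=V(B),\qquad N[2]=\{1,2,3,6\},\qquad N[b]=\{0,4,b,h\}.
\end{equation}

\subsection{\texorpdfstring{The connectors \(A\) and \(R\)}
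{The connectors A and R}}

Both connectors have a vertex \(c\) adjacent to three ports
\(s_1,s_2,s_3\), and a further clique \(Q\). In \(A\), we have
\(Q=\{q_1,q_2\}\) and the edges \(s_1q_1,s_2q_2,s_3q_2\). In \(R\), we
have \(Q=\{q_1,q_2,q_3\}\) and the edges \(s_1q_1,s_2q_2,s_3q_3\).
Both graphs are subcubic with ports of degree \(2\), and the other
vertices of \(R\) have degree \(3\).

\begin{lemma}\label{lem:connector}
The graphs \(A\) and \(R\) are tiles with \(\gamma=2\) and \(\rho=1\).
\end{lemma}

\begin{proof}
The set \(\{c,q_1\}\) is dominating. A vertex that dominates \(c\) is
\(c\) or a port, so it dominates at most one vertex of \(Q\). Hence the
nonport vertices require two vertices. The ports are joined through
\(c\), each port reaches all of \(Q\) through its neighbor there, and
\(c\) reaches \(Q\) through the ports. So the diameter is \(2\), and
\(\{c\}\) is a maximum packing.
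\end{proof}

\section{\texorpdfstring{The subcubic family \(\widehat B_t^\star\)}
{The subcubic family}}
\label{sec:star}

Let \(X\) be obtained from a path \(v_1v_2v_3v_4v_5\) by attaching two
copies of \(B\) at \(v_1\) and one at \(v_4\); see
Figure~\ref{fig:XY}. It is subcubic and has \(32\) vertices. Its only
port is \(v_3\), which has degree \(2\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {1,2,4,5} \node[vx] (v\i) at (\i,0) {\(v_\i\)};
\node[port] (v3) at (3,0) {\(v_3\)};
\node[seed] (B1) at (.5,-1.1) {\(B\)};
\node[seed] (B2) at (1.5,-1.1) {\(B\)};
\node[seed] (B3) at (4,-1.1) {\(B\)};
\draw (v1)--(v2)--(v3)--(v4)--(v5) (B1)--(v1)--(B2) (v4)--(B3);
\node at (3,-1.9) {\(X\)};
\begin{scope}[xshift=10cm]
\draw[rounded corners] (-1.15,-.45) rectangle (1.15,1.05);
\node at (0,-.05) {\(S\)};
\node[port] at (0,.65) {\(b\)};
\node[vx] (p) at (-.75,0) {\(2\)};
\node[vx] (q) at (.75,0) {\(6\)};
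\node[vx] (h) at (-1.9,0) {\(h\)};
\node[vx] (g) at (1.9,0) {\(h'\)};
\node[seed] (C1) at (-2.4,-1.1) {\(B\)};
\node[seed] (C2) at (-1.4,-1.1) {\(B\)};
\node[seed] (C3) at (1.4,-1.1) {\(B\)};
\node[seed] (C4) at (2.4,-1.1) {\(B\)};
\draw (p)--(h) (q)--(g) (C1)--(h)--(C2) (C3)--(g)--(C4);
\node at (0,-1.9) {\(Y\)};
\end{scope}
\end{tikzpicture}
\caption{The tiles \(X\) and \(Y\). Each copy of \(B\) is joined to the
rest at its root.}
\label{fig:XY}
\end{figure}

\begin{proposition}\label{prop:X}
The graph \(X\) is a tile with \(\gamma(X)=11\) and \(\rho(X)=5\).
\end{proposition}

\begin{proof}
The three copies of \(\{b,2,6\}\), together with \(v_2\) and \(v_5\),
dominate \(X\). Conversely, a set dominating all nonport vertices has
at least three vertices in each copy of \(B\), by
Lemma~\ref{lem:seed}(c) and \eqref{eq:attached}. It also meets both
\(N[v_2]=\{v_1,v_2,v_3\}\) and \(N[v_5]=\{v_4,v_5\}\), so it has at
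least \(11\) vertices.

The three copies of \(O\), together with \(N[v_1]\) and \(N[v_4]\), are
five close sets covering \(X\). Now choose the vertex \(2\) in each
copy of \(B\), one root adjacent to \(v_1\), and the root adjacent to
\(v_4\). By \eqref{eq:attached}, these five nonport vertices form a
packing.
\end{proof}

Put \(\widehat B_t^\star=T_t[X,A]\), with the port \(s_1\) of every
connector facing the central edge of \(T_t\). This is the graph of the
same name in \cite{HK}, where \(X\) is called \(B_0^\star\). (The seed
vertices \(0,\dots,7\) are there labeled
\(b_2,b_3,b_4,b_5,b_9,b_8,b_7,b_6\), and \(c,s_1,s_2,s_3\) are
\(a_5,a_1,a_4,a_6\).)

\begin{theorem}\label{thm:star}
If a skeleton \(T\) has \(m\geq1\) leaves and \(k\) vertices of degree
\(3\), then \(G=T[X,A]\) is a connected, noncubic, subcubic graph with
\[
 |V(G)|=32m+6k,\qquad \gamma(G)=11m+2k,\qquad \rho(G)=5m+k.
\]
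In particular, for all \(t\geq0\),
\[
 |V(\widehat B_t^\star)|=76\cdot2^t-12,\qquad
 \gamma(\widehat B_t^\star)=26\cdot2^t-4,\qquad
 \rho(\widehat B_t^\star)=12\cdot2^t-2,
\]
and therefore \(c_{\mathrm{sub}}\geq13/6\).
\end{theorem}

\begin{proof}
Every port has degree \(2\) in its tile and gains one edge, while
\(v_5\) keeps degree \(1\). So \(G\) is subcubic and not cubic. Its
parameters follow from Lemmas~\ref{lem:add} and~\ref{lem:connector} and
Proposition~\ref{prop:X}. For \(T_t\), put \(m=2^{t+1}\) and \(k=m-2\).
Then \(\rho\to\infty\) and
\(\gamma/\rho=\frac{13}{6}+\frac{1}{36\cdot2^t-6}\).
\end{proof}

\section{\texorpdfstring{The cubic family \(\widehat B_t^\bullet\)}
{The cubic family}}
\label{sec:bullet}

Let \(Y\) be obtained from \(S\) by joining a new vertex \(h\) to \(2\)
and a new vertex \(h'\) to \(6\), and then attaching two copies of
\(B\) at each of \(h\) and \(h'\). It has \(47\) vertices. Its only
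port is the root of \(S\), which has degree \(2\); all other degrees
are \(3\).

\begin{proposition}\label{prop:Y}
The graph \(Y\) is a tile with \(\gamma(Y)=15\) and \(\rho(Y)=7\).
\end{proposition}

\begin{proof}
The five copies of \(\{b,2,6\}\) dominate \(Y\). Conversely, a set
dominating all nonport vertices dominates the five copies of \(O\).
Their closed neighborhoods are the four copies of \(V(B)\) and the set
\(V(S)\cup\{h,h'\}\), which are pairwise disjoint.
Lemma~\ref{lem:seed}(c) gives three vertices in each, so at least
\(15\) in all.

The four copies of \(O\) in the attached seeds, together with \(N[h]\),
\(N[h']\), and \(V(S)\setminus\{2,6\}\), are seven close sets covering
\(Y\). Now choose the vertex \(2\) in each copy of \(B\), one root
adjacent to each of \(h\) and \(h'\), and the vertex \(1\) of \(S\).
The last has its closed neighborhood inside \(S\), so by
\eqref{eq:attached} these seven nonport vertices form a packing.
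\end{proof}

Put \(\widehat B_t^\bullet=T_t[Y,R]\). This is the cubic graph of
\cite{HK}, where \(Y\) is called \(B_0^\bullet\).

\begin{theorem}\label{thm:bullet}
If a skeleton \(T\) has \(m\) leaves and \(k\) vertices of degree
\(3\), then \(G=T[Y,R]\) is a connected cubic graph with
\[
 |V(G)|=47m+7k,\qquad \gamma(G)=15m+2k,\qquad \rho(G)=7m+k.
\]
In particular, for all \(t\geq0\),
\[
 |V(\widehat B_t^\bullet)|=108\cdot2^t-14,\qquad
 \gamma(\widehat B_t^\bullet)=34\cdot2^t-4,\qquad
 \rho(\widehat B_t^\bullet)=16\cdot2^t-2,
\]
and therefore \(c_{\mathrm{cub}}\geq17/8\).
\end{theorem}

\begin{proof}
The ports have degree \(2\) in their tiles and gain one edge each, and
all other vertices have degree \(3\). So \(G\) is cubic. Its parameters
follow from Lemmas~\ref{lem:add} and~\ref{lem:connector} and
Proposition~\ref{prop:Y}. For \(T_t\), put \(m=2^{t+1}\) and \(k=m-2\).
Then \(\rho\to\infty\) and
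\(\gamma/\rho=\frac{17}{8}+\frac{1}{64\cdot2^t-8}\).
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

In both theorems,
\[
 \gamma(G)-2\rho(G)=m,
\]
the number of leaves of the skeleton. For \(T_t\) this is \(2^{t+1}\),
so the inequality of Conjecture~\ref{conj:HLR} fails by an unbounded
amount, even for connected cubic graphs.

If the skeleton is a cycle with a leaf added at each vertex, then
\(k=m\), and the two ratios are exactly \(13/6\) and \(17/8\). No
skeleton improves these constants asymptotically, because connectivity
forces \((m+3k)/2\geq m+k-1\), that is, \(k\geq m-2\). Better bounds by
this method would therefore need new tiles. Huh and Kim's revised
conjecture \cite[Conjecture~5.1]{HK}, which we do not address, would
imply that both inequalities in \eqref{eq:main} are equalities.

\end{document}
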